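# Motions and Lifetimes of Spinning Spheres in an Expanding Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Ellis's finslerian metric on the rotated spheres of Euclidean three-space is the characteristic polynomial of an infinitesimal Lorentz transformation. This observation extends the construction to every dimension and signature, including the Minkowskian case that Ellis proposed. The determinant of the metric tensor is found in closed form, and every nonnull geodesic is obtained by quadratures. In every Euclidean dimension, a nonnull geodesic with a curved track has a finite beginning in cosmic time. In three dimensions the histories of massive particles are classified completely. Each helical particle begins where the metric degenerates, together with a second particle having the same initial position and velocity. A massive particle survives forever if and only if the fourth power of its normalized intrinsic angular momentum is at most 4/27.*

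A sphere in Euclidean three-space with a frame attached is specified by its radius $R$, its center $\mathbf s$, and a rotation $Q$. Along a path of such spheres put $t:=-\ln R$, $E:=\dot t$, $\mathbf v:=e^t\dot{\mathbf s}$, and let $\boldsymbol\sigma$ be the angular velocity of the frame. Ellis$^{(1)}$ gave this seven-dimensional manifold the finslerian metric function

$$
L=\bigl|E^4+E^2(\sigma^2-v^2)-B^2\bigr|^{1/4},\qquad B:=\mathbf v\cdot\boldsymbol\sigma, \tag{1}
$$

and read its geodesics as free spinning particles in de Sitter's universe. He derived the geodesic equations, found constants of the motion, proved that the tracks lie on circular cylinders, and followed one track numerically. He also proposed repeating the construction for the hyperspheres of Minkowski space, whose nonrotating geometry underlies his theory of space-time–time,$^{(2)}$ and then in successively higher dimensions.

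That paper leaves three questions, and I know of no later work on them. Do the proposed extensions give nondegenerate metrics? Can the geodesic equations be solved? For how long do their solutions exist? The answers are statements (I)–(IV) below.

Let $V$ be a real vector space of dimension $n\ge2$ with a nondegenerate scalar product of any signature, and let $\kappa=\pm1$. A rotated sphere is a quadric $(\mathbf x-\mathbf s)\cdot(\mathbf x-\mathbf s)=\kappa R^2$ together with an element $Q$ of $\mathrm{SO}(V)$. Define $t$, $E$, and $\mathbf v$ as before, and put $\Omega:=\dot QQ^{-1}$. The point $\mathbf s+R\mathbf u$ of the sphere moves with velocity $R(\mathbf v+\Omega\mathbf u-E\mathbf u)$. Ellis's prescription is to find all the numbers $\rho$, real or complex, for which this velocity equals $\rho R\mathbf u$ at some point, and to multiply them together. With $\lambda:=\rho+E$ the conditions are

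$$
(\lambda-\Omega)\mathbf u=\mathbf v,\qquad \mathbf u\cdot\mathbf u=\kappa. \tag{2}
$$

These are an eigenvalue problem. Write $\mathbf x^\flat$ for the covector $\mathbf y\mapsto\mathbf x\cdot\mathbf y$, and give $V\oplus\mathbb R$ the quadratic form $\mathbf x\cdot\mathbf x-\kappa\zeta^2$. The general skew operator on that space is

$$
A:=\begin{pmatrix}\Omega&\mathbf v\\ \kappa\mathbf v^\flat&0\end{pmatrix}. \tag{3}
$$

Scalar multiplication of the first of Eqs. (2) by $\mathbf u$ gives $\lambda=\kappa\,\mathbf v\cdot\mathbf u$. Thus Eqs. (2) say exactly that $(\mathbf u,1)$ is a null eigenvector of $A$ with eigenvalue $\lambda$.

Put $n+1=2r+\nu$, with $\nu=0$ or $1$. Because $A$ is skew,

$$
\det(z-A)=z^\nu P(z),\qquad P(z)=\prod_{j=1}^r(z^2-\lambda_j^2). \tag{4}
$$

Generically the eigenvalues are distinct and no eigenvector has last component zero. The eigenvectors belonging to $\pm\lambda_j$ are then null, by skewness. The remaining one, present when $\nu=1$, is orthogonal to all of these and so is not null. The ratios $\rho$ are therefore the $2r$ numbers $\pm\lambda_j-E$, and their product supplies the metric function

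$$
L:=|\epsilon|^{1/(2r)},\qquad \epsilon:=P(E). \tag{5}
$$

When $\Omega=0$ we have $\epsilon=E^{2r-2}(E^2-\kappa\,\mathbf v\cdot\mathbf v)$, which contains the metric of the nonrotating spheres as a factor. In Euclidean three-space Eq. (5) is Eq. (1), now recognizable as the determinant of Born and Infeld,$^{(3)}$ with $\mathbf v$ and $\boldsymbol\sigma$ in the roles of the electric and magnetic fields. In Minkowski space, with $I:=-\frac12\operatorname{tr}\Omega^2$, expansion of the determinant gives

$$
\epsilon=E^4+(I-\kappa\,\mathbf v\cdot\mathbf v)E^2+\det\Omega-\kappa\,(I\,\mathbf v\cdot\mathbf v-\Omega\mathbf v\cdot\Omega\mathbf v). \tag{6}
$$

To examine the metric tensor $G$, the velocity Hessian of $L^2/2$, suppose that $\epsilon\ne0$ and put $f:=\ln|\epsilon|$. Differentiating the determinant gives

$$
df=\varpi\,dE-\operatorname{tr}(\Pi\,dA),\qquad
\varpi=\sum_j\frac{2E}{E^2-\lambda_j^2},\qquad
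\Pi=A(E^2-A^2)^{-1}. \tag{7}
$$

The last expression makes sense even when $\nu=1$ and $E=0$. Indeed, write $P(z)=\mathcal P(z^2)$. Then $A\,\mathcal P(A^2)=0$, so we need only invert $E^2-\xi$ modulo $\mathcal P(\xi)$, and this is possible because $\epsilon\neq0$. The eigenvalues of $\Pi$ are $\pm\mu_j$, where $\mu_j:=\lambda_j/(E^2-\lambda_j^2)$, with an additional zero if $\nu=1$. They satisfy

$$
\frac{\mu_i^2-\mu_j^2}{\lambda_i^2-\lambda_j^2}
=\frac{E^4-\lambda_i^2\lambda_j^2}{(E^2-\lambda_i^2)^2(E^2-\lambda_j^2)^2}. \tag{8}
$$

Introduce the symmetric polynomials

$$
\Delta:=\prod_{i<j}(E^4-\lambda_i^2\lambda_j^2),\qquad
D:=\sum_j\prod_{i\ne j}(E^2+\lambda_i^2). \tag{9}
$$

The product of the ratios (8) over $i<j$ is $\Delta/\epsilon^{2r-2}$.

Up to a constant factor, the Hessian determinant of $f$ is the Jacobian of the map $(E,A)\mapsto(\varpi,\Pi)$. This is a rational function, so it suffices to compute it over the complex numbers when $A$ has distinct eigenvalues.

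The map commutes with conjugation. Its derivative therefore multiplies a root vector $X$, for which $[A,X]=(\lambda_i\pm\lambda_j)X$, by $(\mu_i\pm\mu_j)/(\lambda_i\pm\lambda_j)$. When $\nu=1$ there are also root vectors with the multipliers $\mu_j/\lambda_j$. Each multiplier occurs for a root and for its negative, so together they contribute $\Delta^2/\epsilon^{4r-4+2\nu}$.

In the remaining directions only $E$ and the $\lambda_j$ vary, and

$$
\frac{\partial\mu_j}{\partial\lambda_j}=\frac{E^2+\lambda_j^2}{(E^2-\lambda_j^2)^2},\qquad
\frac{\partial\varpi}{\partial\lambda_j}=-2\frac{\partial\mu_j}{\partial E}=\frac{4E\lambda_j}{(E^2-\lambda_j^2)^2},\qquad
\frac{\partial\varpi}{\partial E}=-2\sum_j\frac{\partial\mu_j}{\partial\lambda_j}.
$$

The Schur complement of the diagonal block is $-2\sum_j(E^2+\lambda_j^2)^{-1}$, so these directions contribute $-2D/\epsilon^2$. The whole Jacobian is $-2\Delta^2D/\epsilon^{2n}$.

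Finally, $G=(L^2/2r)(f''+r^{-1}df\otimes df)$. Euler's relations for the velocity $Y$ read $f''Y=-df$ and $df(Y)=2r$. By the formula for a rank-one change of a determinant, the second term merely reverses the sign of $\det f''$. This proves the first statement.

**(I)** *In every dimension and signature, and in the velocity coordinates $(E,\mathbf v,\Omega)$, there is a constant $k\neq0$ such that*

$$
\det G=k\,L^{n^2+n+2}\,\epsilon^{-2n}\Delta^2D\qquad(\epsilon\ne0). \tag{10}
$$

*In particular $G$ is nondegenerate on a dense open set of velocities, which includes those with $A=0$ and $E\ne0$.*

For Eq. (1) we have $\Delta=E^4+B^2$ and $D=2E^2+v^2-\sigma^2$, the two denominators in Ellis's equations. From here on a *geodesic* is an affinely parametrized solution of the geodesic equations, extended as far as possible within the set where $\epsilon\Delta D\ne0$. Its parameter is $\tau$.

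Along a geodesic $\epsilon$ is constant, so the Euler–Lagrange equations of $L^2/2$ reduce to those of $f$. Write

$$
\Pi=\begin{pmatrix}S&\mathbf p\\ \kappa\mathbf p^\flat&0\end{pmatrix},\qquad
\operatorname{tr}(\Pi\,dA)=\operatorname{tr}(S\,d\Omega)+2\kappa\,\mathbf p\cdot d\mathbf v.
$$

Varying $\mathbf s$ shows that $\mathbf c:=e^t\mathbf p$ is constant. A variation $\delta Q=XQ$ gives $\delta\Omega=\dot X+[X,\Omega]$, and hence $\dot S=[\Omega,S]$. On the other hand $A$ commutes with $\Pi$, and the upper left block of that relation evaluates $[\Omega,S]$. With $\mathbf x\wedge\mathbf y:=\mathbf x\mathbf y^\flat-\mathbf y\mathbf x^\flat$, the outcome is

$$
\dot S=[\Omega,S]=\kappa\,\mathbf c\wedge\dot{\mathbf s}. \tag{11}
$$

Thus the characteristic polynomial $\chi_S$ of $S$ is constant, and so is $J:=S-\kappa\,\mathbf c\wedge\mathbf s$. These are the spectrum of the intrinsic angular momentum and the total angular momentum.

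Two further constants will be needed. With adj denoting the adjugate, put

$$
q(z):=\mathbf c\cdot\operatorname{adj}(z-S)\mathbf c,\qquad
T(z):=\operatorname{adj}(z-S+\mathbf c\mathbf c^\flat)-\operatorname{adj}(z-S).
$$

If $\mathbf c\cdot\mathbf c\neq0$, let $S_\perp$ be the restriction of $S$ to $\mathbf c^\perp$ followed by orthogonal projection onto $\mathbf c^\perp$. Cofactor expansion in a basis adapted to $\mathbf c$ shows that $q=(\mathbf c\cdot\mathbf c)\det(z-S_\perp)$. It also shows that $T$ equals $(\mathbf c\cdot\mathbf c)\operatorname{adj}(z-S_\perp)$ on $\mathbf c^\perp$ and annihilates $\mathbf c$.

Hence $q$ and $T$ are unchanged when $\mathbf c\wedge\mathbf x$ is added to $S$, the operators $T(z)$ commute with one another, and $T(z)\mathbf c=0$. These are polynomial identities, so they hold for null $\mathbf c$ as well. Since $J$ is constant, so are $q$, $T$, and, when it is defined, $S_\perp$.

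Expansion of $\chi(z):=\det(z-\Pi)$ along its last row and column now gives

$$
z^\nu\prod_j(z^2-\mu_j^2)=\chi(z)=z\chi_S(z)-\kappa e^{-2t}q(z). \tag{12}
$$

The spectrum of $\Pi$ is therefore a known function of $t$ alone. The use of the spectra of nested blocks as commuting quantities is the idea of Thimm's method and of the Gelfand–Tsetlin systems.$^{(4,5)}$ Here the largest block depends on time, and it determines the rate at which time passes. Since $1+4E^2\mu_j^2$ is the square of $(E^2+\lambda_j^2)/(E^2-\lambda_j^2)$, suitable choices of the signs give

$$
\epsilon\prod_j\Bigl(1\pm\sqrt{1+4E^2\mu_j^2}\Bigr)=(2E^2)^r. \tag{13}
$$

To see that $E$ is really determined, consider the map from $E$ and the coefficients of $P$ to $\epsilon$ and the coefficients of $\chi$. The Jacobian of $(E,\lambda_j^2)\mapsto(\epsilon,\mu_j^2)$ is, by another Schur complement,

$$
\epsilon\prod_j\frac{E^2+\lambda_j^2}{(E^2-\lambda_j^2)^3}\;\sum_j\frac{2E}{E^2+\lambda_j^2}=\frac{2ED}{\epsilon^2}.
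$$

Passing to symmetric functions multiplies this, up to sign, by $\Delta/\epsilon^{2r-2}$. Wherever $E\neq0$ the result is nonzero. Hence $E$ and the coefficients of $P$ are algebraic functions of $e^{-2t}$, on a branch fixed by the initial data, and

$$
\tau=\int dt/E. \tag{14}
$$

Geodesics are analytic, so the zeros of $E$ are isolated unless $E$ vanishes identically. In that case $t$ is constant, and so are the $\lambda_j^2=\mu_j^{-2}$.

It remains to recover the velocities from the momenta. In the algebra of polynomials in $\xi$ modulo $\mathcal P$, let $m:=\xi/(E^2-\xi)^2$. The determinant of $1,m,\dots,m^{r-1}$ with respect to the basis $1,\xi,\dots,\xi^{r-1}$ is a quotient of Vandermonde determinants. By Eq. (8) it equals $\Delta/\epsilon^{2r-2}$, for repeated roots also by continuity. There is consequently a unique polynomial $\varphi$ of degree less than $r$ with $\varphi(m)=E^2-\xi$. Its coefficients are rational in $E$ and the coefficients of $P$, and

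$$
A=\Pi\,\varphi(\Pi^2).
$$

For a polynomial $H$, let $\Lambda[H]$ be the coefficient of $1/z$ in the expansion of $z\varphi(z^2)H(z)/\chi(z)$ at infinity. The numbers $\Lambda[z^k]$ are known functions of $\tau$, and the preceding equation says that $A=\Lambda[\operatorname{adj}(z-\Pi)]$. Block inversion shows that the two upper blocks of $\operatorname{adj}(z-\Pi)$ are

$$
z\operatorname{adj}(z-S)-\kappa e^{-2t}T(z)\qquad\text{and}\qquad \operatorname{adj}(z-S)\mathbf p.
$$

Therefore

$$
\begin{gathered}
\Omega=U+W,\qquad U:=\Lambda[z\operatorname{adj}(z-S)],\qquad W:=-\kappa e^{-2t}\Lambda[T],\\
\mathbf v=e^{-t}\Lambda[\operatorname{adj}(z-S)]\,\mathbf c .
\end{gathered} \tag{15}
$$

By parity, $\Lambda[z^k]=0$ unless $n+k$ is odd. It follows that $U$ is an odd polynomial in $S$ and that, for nonnull $\mathbf c$, $W$ is an odd polynomial in $S_\perp$. Both are skew.

Because $U$ commutes with $S$, Eq. (11) becomes $\dot S=[W,S]$. Here $W$ is a known function of $\tau$ whose values commute with one another and annihilate $\mathbf c$. Let a subscript zero mark initial values, and let $U^0(\tau)$ be $U$ with $S_0$ substituted for $S$. Then

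$$
\begin{gathered}
g:=\exp\int_0^\tau W\,d\tau,\qquad S=gS_0g^{-1},\qquad
Q=g\,\exp\Bigl(\int_0^\tau U^0\,d\tau\Bigr)Q_0,\\
\mathbf s=\mathbf s_0+\int_0^\tau e^{-2t}g\,\Lambda[\operatorname{adj}(z-S_0)]\,\mathbf c\,d\tau .
\end{gathered} \tag{16}
$$

The formula for $Q$ is verified by $\dot QQ^{-1}=W+gU^0g^{-1}=\Omega$.

When $\mathbf c$ is not null, the transverse part of the last integral is already done. Applying $J$ to $\mathbf c$ gives $S\mathbf c=J\mathbf c-\kappa(\mathbf c\cdot\mathbf c)\mathbf s_\perp$, while $S\mathbf c=gS_0\mathbf c$. With $\mathbf s_*:=\kappa J\mathbf c/(\mathbf c\cdot\mathbf c)$ we obtain

$$
\mathbf s_\perp-\mathbf s_*=g\,(\mathbf s_{0\perp}-\mathbf s_*),\qquad
\mathbf c\cdot\dot{\mathbf s}=e^{-2t}\Lambda[q]. \tag{17}
$$

If $\mathbf c^\perp$ is definite, $S_\perp$ rotates a set of mutually orthogonal planes. Then $g$ turns each of these planes through its own angle and fixes their orthogonal complement. We have proved the second statement.

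**(II)** *In every dimension and signature, every geodesic is obtained by algebraic operations and quadratures from Eqs. (12)–(16). If $\mathbf c$ is not null and $\mathbf c^\perp$ is definite, the track lies on the product of a line parallel to $\mathbf c$ with at most $\lfloor(n-1)/2\rfloor$ circles of constant radii.*

Ellis's cylinder is the case $n=3$. For the Minkowskian metric (6) with timelike $\mathbf c$ there is again at most one circle, so the center follows a helical world line about a timelike axis. Kaparulin and Lyakhovich$^{(6)}$ obtained such toroidal cylinders for irreducible spinning particles in Minkowski space from the constancy of the spectrum of $S$. In their theory the curves on one cylinder are gauge equivalent, whereas here the curve and its timing are determined.

Equation (12) also limits how far back a geodesic can be followed. A timelike geodesic of the nonrotating de Sitter metric passes through every value of $t$. With rotation this is exceptional.

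**(III)** *Suppose that $\mathbf c$ is not null and that $S_\perp$ is diagonalizable over $\mathbb C$ and has a nonzero imaginary eigenvalue. Then $t$ is bounded below along the geodesic. In particular this is so for every geodesic with a curved track in a Euclidean space of any dimension, and for every one with a curved track and timelike $\mathbf c$ in a Minkowski space of any dimension.*

The second assertion follows from the first. If $\mathbf c=0$ the center is at rest, by Eqs. (15). If $\mathbf c$ is nonnull and $S_\perp=0$, then $g=1$ and the track is straight, by Eqs. (17). And a nonzero skew operator on a definite space satisfies the hypothesis.

To prove the first assertion, let $\pm\eta_1,\dots,\pm\eta_\ell$ be the nonzero eigenvalues of $S_\perp$, with $\eta_1=ih$ and $h>0$. The rank of $S$ is at most $2\ell+2$, so $z^{n-1-2\ell}$ divides $z\chi_S$. Equation (12) then takes the form

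$$
\chi(z)=z^{n-1-2\ell}\Bigl[K(z^2)-\kappa(\mathbf c\cdot\mathbf c)e^{-2t}\prod_{j=1}^{\ell}(z^2-\eta_j^2)\Bigr],
$$

where $K$ is a fixed real monic polynomial of degree $\ell+1$. Suppose that $t\to-\infty$ along some sequence of points of the geodesic. Then $r-\ell-1$ of the $\mu_j^2$ are zero, $\ell$ of them tend to the $\eta_j^2$, and one tends to infinity.

Eventually $\Pi$ has an eigenvalue $i\beta$ with $\beta\geq h/2$. If $ih$ is a simple eigenvalue of $S_\perp$, exactly one of the $\mu_j^2$ is near $-h^2$, and it must be real. If $ih$ is multiple, it has an eigenvector $\mathbf x$ satisfying the single linear condition $\mathbf c\cdot S\mathbf x=0$, and $(\mathbf x,0)$ is an eigenvector of $\Pi$ with eigenvalue $ih$.

The corresponding eigenvalue $ib$ of $A$ satisfies $\beta b^2-b+\beta E^2=0$. If $4\beta^2E^2>1$, then $b$ is neither real nor imaginary, and $b\bar b=E^2$. Since $A$ is real, $-b^2$ and $-\bar b^2$ would be two distinct members of the list of the $\lambda_j^2$, with product $E^4$. This would make $\Delta=0$. Hence $|E|\le1/h$.

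Now put $\delta_j:=|E^2-\lambda_j^2|$. If $\mu_j=0$, then $\delta_j=E^2$. Otherwise $|\mu_j|^2\delta_j^2=|\lambda_j|^2\le E^2+\delta_j$, whence

$$
\delta_j\le\frac{|E|}{|\mu_j|}+\frac1{|\mu_j|^2}.
$$

All the $\delta_j$ therefore stay bounded, and one of them tends to zero. But their product is the nonzero constant $|\epsilon|$. This contradiction proves (III).

For Ellis's own metric (1) the whole history of a massive particle can be found. Such a particle has $\epsilon>0$, so $E$ never vanishes, and we orient its path so that $E>0$.

**(IV)** *A geodesic of Eq. (1) with $\epsilon>0$ exists for all future $\tau$ if and only if the following inequality, whose two sides are constants of the motion, holds:*

$$
27\,|E^2\boldsymbol\sigma-B\mathbf v|^4\le4\epsilon^3 . \tag{18}
$$

*If it fails, as it does on a nonempty open set of initial data, the geodesic ends on $D=0$ at finite $t$ and finite $\tau$, with unbounded acceleration.*

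*The geodesic reaches back to $t=-\infty$ if and only if either $\mathbf v=0$, or $B=0$ and $D>0$. If $B\ne0$, it begins on $D=0$ at finite $t$ and finite $\tau$, with unbounded acceleration. A second geodesic, on which $D$ has the opposite sign, then begins at the same point of the manifold with the same limiting velocity.*

For the proof, normalize $\epsilon$ to 1 and identify the operator $S$ with a vector $\mathbf S$ by means of the cross product. Differentiating the quartic in Eq. (1) gives $\mathbf p=E^2\mathbf v+B\boldsymbol\sigma$ and $\mathbf S=E^2\boldsymbol\sigma-B\mathbf v$, that is,

$$
\mathbf p+i\mathbf S=(E^2-iB)(\mathbf v+i\boldsymbol\sigma),\qquad \mathbf p\cdot\mathbf S=B. \tag{19}
$$

The vector $\mathbf c$ is the one Ellis found. The length $|\mathbf S|$ is constant, and the inequality (18) reads $|\mathbf S|^2\le2/(3\sqrt3)$. If $\mathbf c\ne0$, the helicity $h:=\mathbf S\cdot\mathbf c/|\mathbf c|$ is constant too, and $B=hp$, where $p=|\mathbf c|e^{-t}$.

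Solving Eqs. (19) for $\mathbf v$ and $\boldsymbol\sigma$, and using $\dot{\mathbf S}=\boldsymbol\sigma\times\mathbf S$, we find that the center moves on a cylinder of radius $\sqrt{|\mathbf S|^2-h^2}/|\mathbf c|$. Its azimuth $\theta$ and axial position $s_\parallel$ obey

$$
\dot\theta=\frac{hp^2}{E^4+h^2p^2},\qquad
\dot s_\parallel=\frac{p^2(E^2-h^2)}{|\mathbf c|\,(E^4+h^2p^2)}. \tag{20}
$$

Choose real $a$ and $b$ with $(\mathbf v+i\boldsymbol\sigma)^2=(a+ib)^2$. Then $ab=B$, the eigenvalues of $A$ are $\pm a$ and $\pm ib$, and $(E^2-a^2)(E^2+b^2)=1$. Put

$$
x:=E^2-a^2,\qquad w:=a^2/x^2,\qquad \beta:=bx .
$$

Then $0<x\le1$, the $\mu_j^2$ are $w$ and $-\beta^2$, and

$$
E^2=x+wx^2,\qquad \beta^2=\Gamma_w(x):=x-x^3-wx^4,\qquad xD=-\Gamma_w'(x). \tag{21}
$$

Equation (12) becomes $(z^2-w)(z^2+\beta^2)=z^2(z^2+|\mathbf S|^2)-p^2(z^2+h^2)$.

Suppose first that $B\ne0$. Then $w>0$, and the last equation is equivalent to

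$$
p^2=w\,\frac{w+|\mathbf S|^2}{w+h^2},\qquad
\beta^2=h^2\,\frac{w+|\mathbf S|^2}{w+h^2}. \tag{22}
$$

Since $|\mathbf S|^2\ge h^2$, we have $dp^2/dw\geq1$. So $w$ can serve as a clock, decreasing from $\infty$ to $0$ as $t$ increases from $-\infty$ to $\infty$.

The function $\Gamma_w$ vanishes at zero and is strictly concave for $x>0$. It attains its maximum $M(w)$ at the positive root $y$ of $1-3y^2-4wy^3=0$. As $w$ grows from zero, $y$ decreases from $1/\sqrt3$ to zero, and $M'(w)=-y^4$.

When $\beta^2<M(w)$, the equation $\Gamma_w(x)=\beta^2$ has exactly two positive roots, one with $D>0$ and one with $D<0$. At equality they merge and $D=0$, and beyond it there are none. By Eqs. (22) the condition $\beta^2<M(w)$ is

$$
|\mathbf S|^2<\Psi(w):=M(w)\Bigl(1+\frac w{h^2}\Bigr)-w . \tag{23}
$$

Differentiating, and eliminating $w$ by the equation for $y$, gives

$$
h^2\Psi'(w)=(1+y^4)\Bigl[\frac{y+y^3}{2(1+y^4)}-h^2\Bigr]. \tag{24}
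$$

The fraction increases strictly with $y$ on $(0,1)$, because its derivative has the sign of $1+3y^2-3y^4-y^6$. Hence $\Psi'$ vanishes at most once, and it is positive before that zero and negative after it. Moreover $\Psi(0)=2/(3\sqrt3)$, and $\Psi\to-\infty$ because $M\to0$.

The positive solutions of (23), which include the initial value of $w$, therefore form a single bounded interval $(w_-,w_+)$. We have $w_-=0$ precisely when $|\mathbf S|^2\le\Psi(0)$. At any positive endpoint $\Psi'\ne0$.

The geodesic traverses this entire interval. On a compact subinterval $E$ and $|D|$ are bounded away from zero and $\Delta\geq E^4$, while Eqs. (19) and (21) bound all the velocities. Thus the solution cannot stop there. If $w_-=0$, then $t\to\infty$ with $E$ bounded, and so $\tau\to\infty$.

At a positive endpoint, $t$ has a finite limit and $E$ a positive one, so the endpoint is reached at finite $\tau$. The position, the frame, and $\mathbf S$ have bounded derivatives and therefore converge. By Eqs. (19) the velocities converge too, while $D\to0$. In the derivative

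$$
\frac{dx}{dw}=\frac{x^4+d\beta^2/dw}{\Gamma_w'(x)}
$$

the denominator tends to zero. The numerator tends to $-d(M-\beta^2)/dw$, which is nonzero because $\Psi'\ne0$. As $\dot w$ has a nonzero limit, the first of Eqs. (21) shows that $\dot E$ is unbounded.

Both roots $x$ do occur on geodesics. Take any $\mathbf p$ and $\mathbf S$ with $B:=\mathbf p\cdot\mathbf S\neq0$ for which (23) holds, with $w$ and $\beta^2$ given by Eqs. (22), and take either root. Define $E$ by Eqs. (21), and $\mathbf v$ and $\boldsymbol\sigma$ by the first of Eqs. (19). Put $a=x\sqrt w$ and $b=\beta/x$, with the sign of $\beta$ chosen so that $ab=B$. Then $E^2-a^2=x$ and $E^2+b^2=1/x$, so

$$
(E^2-iB)(a+ib)=\sqrt w+i\beta .
$$

The square of the right side is $(\mathbf p+i\mathbf S)^2$. Hence $(\mathbf v+i\boldsymbol\sigma)^2=(a+ib)^2$. It follows that $\mathbf v\cdot\boldsymbol\sigma=B$, that $\epsilon=1$, and that the momenta are the prescribed ones.

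The geodesics so obtained from the two roots have the same limits of $t$, $E$, $p$, $|\mathbf S|$, and $B$ at $w_+$. A Euclidean motion and a constant right multiplication of $Q$ are isometries. Applied to one of the two geodesics, they make the limits of $\mathbf s$, $Q$, $\mathbf p$, and $\mathbf S$ agree as well, and then the limiting velocities agree by Eqs. (19). This produces the second geodesic of (IV).

By Eq. (24), $\Psi'(0)>0$ whenever $0<h^2<\sqrt3/5$. For such $h$, every value of $|\mathbf S|^2$ between $\Psi(0)$ and $\max\Psi$ is realized by the construction just given. These are an open set of data that violate (18).

There remains the case $B=0$. Here $\mathbf v=\mathbf p/E^2$ and $\boldsymbol\sigma=\mathbf S/E^2$, so that

$$
p^2=|\mathbf S|^2+E^6-E^2,\qquad D=3E^2-E^{-2}. \tag{25}
$$

If $\mathbf c=0$, then $\mathbf v=0$ and $E$ is constant. The geodesic is complete in both directions, and (18) holds because $|\mathbf S|^2=E^2-E^6$.

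If $\mathbf c\ne0$, the right side of the first of Eqs. (25) falls from $|\mathbf S|^2$ to the minimum $|\mathbf S|^2-2/(3\sqrt3)$, attained where $D=0$, and then rises to infinity. On either branch, therefore, $p$ can decrease to zero exactly when (18) holds, and it then does so with $E$ bounded. Otherwise $D=0$ is reached at finite $t$ and $\tau$, and $\dot E=-p^2/(E^2D)$ is unbounded.

Toward the past, the branch with $D>0$ continues to $p=\infty$, that is, to $t=-\infty$. On the branch with $D<0$ we have $p<|\mathbf S|$, so $t$ is bounded below. This completes the proof of (IV).

The solution also corrects one inference from Ellis's numerical example, in which the angle between $\mathbf v$ and $\boldsymbol\sigma$ was reported to tend to $90^\circ$. On a future-complete geodesic with $B\neq0$, $E^2$ tends to a positive root $x$ of $x-x^3=|\mathbf S|^2$. By Eqs. (19) the cosine of that angle tends to

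$$
\frac{hx^3}{|\mathbf S|\sqrt{(x-h^2)^2+h^2(|\mathbf S|^2-h^2)}} .
$$

This can be very small, but it is never zero.

Singular motion at a fold of the map from velocities to momenta is familiar in mechanics with multivalued Hamiltonians,$^{(7,8)}$ and singular geodesics of polynomial pseudo-Finsler metrics on surfaces have been studied by Remizov.$^{(9)}$ What is special to the spinning spheres is that no helical massive particle avoids the fold, and that a single invariant decides whether the particle meets it a second time.

Ellis's construction thus a) yields a generically nondegenerate geometry in every dimension and signature, b) has nonnull geodesics that can all be integrated, and c) gives every helical massive particle in three-space a beginning, and an end as well if its intrinsic angular momentum exceeds the bound (18). Geodesics with $\epsilon=0$, where $L^2$ is in general not smooth, lie outside these statements. The sharp criterion for survival has been proved only for Euclidean three-space. In higher dimensions Eqs. (12) and (13) reduce the same question to the real branches of one algebraic curve.

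**References**

1. H. G. Ellis, *An expanding universe of spinning spheres*, arXiv:gr-qc/0410137.
2. H. G. Ellis, *Space-time–time*, arXiv:gr-qc/0205029.
3. M. Born and L. Infeld, *Foundations of the new field theory*, Proc. Roy. Soc. London A **144** (1934), 425.
4. A. Thimm, *Integrable geodesic flows on homogeneous spaces*, Ergodic Theory Dynam. Systems **1** (1981), 495.
5. V. Guillemin and S. Sternberg, *On collective complete integrability according to the method of Thimm*, Ergodic Theory Dynam. Systems **3** (1983), 219.
6. D. S. Kaparulin and S. L. Lyakhovich, *World sheets of spinning particles*, arXiv:1708.04461.
7. M. Henneaux, C. Teitelboim, and J. Zanelli, *Quantum mechanics for multivalued Hamiltonians*, Phys. Rev. A **36** (1987), 4417.
8. A. Shapere and F. Wilczek, *Classical time crystals*, Phys. Rev. Lett. **109** (2012), 160402.
9. A. O. Remizov, *Geodesics in generalized Finsler spaces: singularities in dimension two*, arXiv:1507.06669.
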